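\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\er}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{Crossing Cycles near Cusp-Fold Singularities of 3D Filippov Systems:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cespedes, Cristiano and Gomide showed that a crossing limit cycle (CLC) appears in the unfolding of a codimension-two cusp-fold singularity of a 3D Filippov system, and that this cycle ends in a fold-regular polycycle. Their proof relies on a computer algebra expansion of a half-return map and on Malgrange's Preparation Theorem.

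We prove their theorem using only the Implicit Function Theorem and a second-order Taylor expansion done by hand. A closed orbit is described by its midpoint and its half-width $h$. The closing equations are then even in $h$, and they reduce to one monotone scalar equation on an interval. The CLC corresponds to an interior solution and the polycycle to the endpoint. The argument also shows that the conditions of the theorem are necessary, and it corrects two misprints in the original statement.
\end{abstract}

\begin{keyword}
Filippov systems \sep cusp-fold singularity \sep crossing limit cycle \sep polycycle \sep closing equations
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}

A Filippov system \cite{F} follows one smooth vector field on each side of a switching manifold $\Sigma$. In dimension three, small closed orbits can be created at points where both fields are tangent to $\Sigma$. The best known example is the T-singularity, where both tangencies are invisible folds. There a crossing limit cycle (CLC) bifurcates when the two fields pass through opposite directions, see \cite{CJ,CPFP}. If one of the folds degenerates into a cusp, the point becomes a cusp-fold singularity, whose stability was studied for a model in \cite{CTT}.

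Cespedes, Cristiano and Gomide \cite{CCG} treated the codimension-two situation in which the fields are opposite at a cusp-fold singularity. Their main result \cite[Theorem 5]{CCG} describes a region of parameters with a unique one-loop CLC. On one side of the region the cycle shrinks to a T-singularity, and on the other it becomes a polycycle through a fold-regular point. To our knowledge, theirs is the only proof of this result. It compares the two half-return maps, one of which contains a square root, while the other is expanded to third order by computer algebra in terms of 26 coefficients. The displacement function is then factored by Malgrange's Preparation Theorem, and its two branches of zeros are located by separate asymptotic estimates.

Our proof uses no half-return map and no factorization. The two zeros found in \cite{CCG} are the two ends of the same orbit, so we treat them symmetrically and call their abscissas $m\pm h$. The upper arc is an explicit cubic, and it stays on its own side of $\Sigma$ exactly when one linear inequality holds. The lower arc stays on its side by convexity. Three of the four closing equations are solved by the Implicit Function Theorem, and the last one has the form $\Phi(h)=\text{constant}$, with $\Phi$ even and monotone for $h>0$.

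Two ingredients come from earlier work. Using a flight time to parametrize the solutions of closing equations is a standard technique for piecewise linear systems \cite{P}, and \cite[Section 4.1]{CCG} applies it to an explicitly solvable model. The symmetric difference quotient, combined with the Implicit Function Theorem, was used by Johnson \cite{J} to find small two-arc cycles near points where two fields are opposite, see also \cite{JR}. No switching manifold is prescribed in \cite{J,JR}, so the questions of uniqueness and of the polycycle do not arise there.

This paper contains:
\begin{itemize}
\item[(i)] A short proof of the main theorem of \cite{CCG} for arbitrary smooth unfoldings, including the formula for the index and the necessity of the conditions, see Theorem \ref{thm:main} and Section \ref{sec:main}. The two misprints are explained in Remark \ref{rem:misprints}.
\item[(ii)] A proof, in a few lines, of the companion nonexistence result \cite[Theorem 4]{CCG}, see Theorem \ref{thm:none}.
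\item[(iii)] As a complement, the hyperbolicity and stability type of the CLC, which \cite{CCG} determines only for a model, see Proposition \ref{prop:hyp}.
\end{itemize}

\section{Preliminaries}

All functions and vector fields are $C^\infty$, jointly with their parameters. Let $f$ be a function on an open subset of $\R^3$ with $0$ as a regular value, and let $\Sigma=f^{-1}(0)$. The \textbf{Filippov system} $Z=(X,Y)$ equals $X$ on $\{f>0\}$ and $Y$ on $\{f<0\}$. On $\Sigma$, the velocity of a solution is a convex combination of $X$ and $Y$. We write $Xf$ for the derivative of $f$ along $X$, and $S_X=\{p\in\Sigma: Xf(p)=0\}$. The \textbf{crossing region} is $\Sigma^c=\{p\in\Sigma: Xf(p)\,Yf(p)>0\}$.

A point $p\in S_X$ is a \textbf{fold} of $X$ if $X^2f(p)\ne0$. It is a \textbf{cusp} if $X^2f(p)=0$, $X^3f(p)\ne0$, and $df$, $d(Xf)$, $d(X^2f)$ are independent at $p$. A fold of $X$ is \textbf{visible} if $X^2f(p)>0$, and it is a \textbf{fold-regular point} if $Yf(p)\neq0$. An \textbf{invisible cusp-fold singularity} is a cusp $p$ of $X$ at which $Yf(p)=0$, $Y^2f(p)>0$ and $S_X\pitchfork S_Y$.

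\begin{definition}
A \textbf{one-loop orbit} of $Z$ is a closed oriented curve made of one arc of $X$ in $\{f\ge0\}$ and one arc of $Y$ in $\{f\le 0\}$, which meets $\Sigma$ only at the two common endpoints of these arcs.
\begin{enumerate}[i)]
\item It is a (one-loop) \textbf{CLC} if both endpoints lie in $\Sigma^c$ and are isolated fixed points of the first return map.
\item It is a (one-loop) \textbf{fold-regular polycycle} if one endpoint is a fold-regular point, the other lies in $\Sigma^c$, and a nonconstant first return map is defined on a two-dimensional section through a point of the curve. This point may lie on the boundary of the section.
\end{enumerate}
\end{definition}

\section{Main Results}

Following \cite{CCG}, an invisible cusp-fold singularity $p$ of $Z_0=(X_0,Y_0)$ has \textbf{degree 1} if $Y_0X_0f(p)\neq0$. No cycle is born in this case.

\begin{theorem}[{cf.\ \cite[Theorem 4]{CCG}}]\label{thm:none}
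If $p$ has degree $1$, there are neighborhoods $\mathcal U$ of $Z_0$ and $U$ of $p$ such that no $Z\in\mathcal U$ has a closed orbit in $U$.
\end{theorem}

The main theorem of \cite{CCG} is stated for unfoldings $Z_\delta=(X_\delta,Y_\delta)$, $\delta\in(\R^k,0)$, given in the form
\begin{equation}\label{eq:nf}
f=z,\qquad X_\delta=(-1,\,-(x+c),\,y),\qquad Y_\delta=(Y_1,Y_2,Y_3),
\end{equation}
where $c=c(\delta)$, $c(0)=0$, and $Y_3$ vanishes at the origin for every $\delta$. Let $\alpha_{ijl}(\delta)$, $\beta_{ijl}(\delta)$, $\gamma_{ijl}(\delta)$ be the Taylor coefficients of $x^iy^jz^l$ in $Y_1$, $Y_2$, $Y_3$, respectively. We abbreviate
\[
\alpha=\alpha_{000},\qquad \beta=\beta_{000},\qquad \gamma=\gamma_{100}.
\]
Then $Y_\delta X_\delta f(0)=\beta$ and $Y_\delta^2f(0)=\alpha\gamma+\beta\gamma_{010}$.

\begin{remark}
The form \eqref{eq:nf} is a hypothesis of the theorem, whose conditions refer to these coefficients. Every unfolding of a cusp-fold singularity can be put in this form, up to time reversal, by Vishik's normal form \cite{V}, see \cite[Theorem 3]{CCG}. Our proofs do not use this fact.
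\end{remark}

\begin{definition}
The origin is an invisible cusp-fold singularity of \textbf{degree 2 with index $L_0$} if, at $\delta=0$, we have $\beta=0$, $\alpha\gamma>0$ and
\begin{equation}\label{eq:L0}
L_0:=-\frac{4}{3\alpha^2\gamma}\Big(\gamma R_1+(\alpha-\beta_{100})R_2\Big)\neq0,
\end{equation}
where
\begin{align*}
R_1&=\alpha\beta_{200}-\alpha_{100}\beta_{100}+(\alpha-\beta_{100})\beta_{010}-\gamma\beta_{001},\\
R_2&=\alpha\gamma_{200}-\alpha_{100}\gamma+(\alpha-\beta_{100})\gamma_{010}-\gamma\gamma_{001}.
\end{align*}
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 5]{CCG}}]\label{thm:main}
Let $Z_\delta$, given by \eqref{eq:nf}, unfold a cusp-fold singularity of degree $2$ with index $L_0$. There are a neighborhood $U$ of the origin and smooth germs $L(\delta)=L_0+\er(|\delta|)$ and
\begin{equation}\label{eq:bstar}
\beta^*(\delta,w)=\alpha(\delta)\,w+\frac94\,L(\delta)\,\alpha(\delta)\,w^2+\er(w^3)
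\end{equation}
with the following property. For every small $\delta$, the system $Z_\delta$ has a one-loop orbit in $U$ if and only if
\begin{enumerate}[i)]
\item $\dfrac{\beta-\alpha c}{L\alpha}>0$,
\item $|\beta-\alpha c|\le|\beta^*(\delta,c)-\alpha c|$,
\item $\gamma>0$ and $c>0$,
\end{enumerate}
where $\alpha,\beta,\gamma,c,L$ are evaluated at $\delta$. This orbit is unique, and:
\begin{enumerate}
\item it is a CLC if the inequality in ii) is strict;
\item it is a polycycle through a visible fold-regular point if $\beta=\beta^*(\delta,c)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:misprints}
Two formulas in \cite{CCG} need correction.

(a) Its Theorem 5 prints $3/2$ in place of $9/4$ in \eqref{eq:bstar}. The proof given there arrives at $9/4$, and the example in Section \ref{sec:toy} shows that $3/2$ is false.

(b) Its formula for $L_0$ has an unmatched closing parenthesis. Expanding the bracket in \eqref{eq:L0} gives
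\begin{multline*}
-\alpha\Big(\gamma(\alpha_{100}-\beta_{010}-\beta_{200}+\gamma_{001})+\beta_{100}(2\gamma_{010}+\gamma_{200})\Big)+\alpha^2(\gamma_{010}+\gamma_{200})\\
-\beta_{001}\gamma^2+\beta_{100}^2\gamma_{010}+\beta_{100}\gamma(\gamma_{001}-\beta_{010}).
\end{multline*}
This is the printed expression with the missing parenthesis restored after the first $\alpha$.
\end{remark}

As in \cite{CCG}, uniqueness refers to one-loop orbits. The next result, which is not needed for Theorem \ref{thm:main}, implies that the CLC is isolated among all closed orbits.

\begin{prop}\label{prop:hyp}
For small $\delta$, the CLC of Theorem \ref{thm:main} is hyperbolic. It is a saddle if $L_0<0$ and it is repelling if $L_0>0$.
\end{prop}

\section{A Toy-Model Application}\label{sec:toy}

Take $Y_\delta=(1,\beta,x+\mu y)$ in \eqref{eq:nf}, with $\mu\ne0$ fixed and $\delta=(c,\beta)$ small. Up to time reversal and notation, this is the model of \cite[Section 4.1]{CCG}. Its index is $L_0=-4\mu/3$.

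By Lemma \ref{lem:upper} below, an upper arc has endpoints $(m\pm h,\ h^2/3\pm(m+c)h,\ 0)$, with $0<h\le3(m+c)$. Along $Y_\delta$ both $x$ and $y$ are affine in time, so $Y_\delta$ joins these points exactly when
\[
m+c=\beta\qquad\text{and}\qquad m+\mu h^2/3=0 .
\]
The one-loop orbits are therefore given by $c=\beta+\mu h^2/3$ with $0<h\le3\beta$. The polycycle occurs at $h=3\beta$, that is, at $c=\beta+3\mu\beta^2$, in agreement with \cite[Proposition 1]{CCG}. Solving for $\beta$ gives
\[
\beta=c-3\mu c^2+\er(c^3)=c+\tfrac94L_0c^2+\er(c^3).
\]

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:none}}

We have $X_0(p)\neq0$, and the differential of $X_0f$ at $p$ vanishes on $X_0(p)$ but not on $Y_0(p)$. So these two vectors are linearly independent, and some linear form $\ell$ is positive on both. By continuity, $\ell(X)>0$ and $\ell(Y)>0$ on a neighborhood $U$ of $p$, for all $(X,Y)$ close to $Z_0$. Then $\ell$ increases strictly along every solution in $U$. \qed

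\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

Step 1 describes the upper arcs, Step 2 reduces the closing equations to a scalar equation, and Step 3 computes its leading coefficient. The final step counts its solutions. We often omit $\delta$ from the notation. All $\er$-terms are uniform for small $\delta$.

Since $\alpha(0)\ne0$, we can use $x$ as time along $Y$. Put
\[
W=Y/Y_1=(1,b,g),
\]
and let $\varphi_s$ be its flow. Then $b(0)=\beta/\alpha$ and $g(0)=0$. At $\delta=0$ we have $Wg(0)=g_x(0)=\gamma/\alpha>0$. We work in a neighborhood of the origin on which $Y_1\neq0$ and $Wg>0$ for all small $\delta$.

\subsubsection{Step 1: Upper arcs}

\begin{lemma}\label{lem:upper}
Let $m\in\R$, $h>0$ and $r=m+c$. Exactly one orbit of $X$ meets $\Sigma$ at both abscissas $m\pm h$, and it does so at the points
\begin{equation}\label{eq:ppm}
p_\pm=\Big(m\pm h,\ \frac{h^2}{3}\pm rh,\ 0\Big).
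\end{equation}
Its arc from $p_+$ to $p_-$ lies in $\{z\ge0\}$ if and only if $h\le3r$. In that case $z>0$ between the endpoints and $Xf(p_+)>0$. Moreover, $Xf(p_-)<0$ if $h<3r$, and $p_-$ is a visible fold if $h=3r$.
\end{lemma}

\begin{proof}
Parametrized by $s=x-m$, the orbits of $X$ are the curves with $y=-z'$ and $z''=-(s+r)$. The only solution with $z(\pm h)=0$ is
\[
z=\tfrac16(h^2-s^2)(s+3r).
\]
This gives \eqref{eq:ppm} and the claims on the sign of $z$. The remaining claims follow from $Xf(p_\pm)=h^2/3\pm rh$ and $X^2f(p_-)=h-r$.
\end{proof}

\subsubsection{Step 2: Closing equations}

We look for an orbit of $W$ through $p_-$ and $p_+$. Let $q=(m,\eta,\zeta)$ be its point of abscissa $m$, and write $\varphi_s(q)=(m+s,\,y(s),\,z(s))$. For a function $u$, consider the mean
\[
\av{u}=\frac12\int_{-1}^{1}u\big(\varphi_{\theta h}(q)\big)\,d\theta .
\]
It is smooth in $(q,h,\delta)$ and even in $h$, and it equals $u(q)$ at $h=0$. We have $y(h)-y(-h)=2h\av b$ and $z(h)-z(-h)=2h\av g$. Taking sums and differences, we see that for $h>0$ the conditions $\varphi_{\pm h}(q)=p_\pm$ are equivalent to
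\begin{gather}
\av g=0,\qquad \frac{y(h)+y(-h)}2=\frac{h^2}3,\qquad \frac{z(h)+z(-h)}2=0,\label{eq:three}\\
\av b=m+c.\label{eq:fourth}
\end{gather}

At $h=0$, system \eqref{eq:three} reads $(g(q),\eta,\zeta)=0$. For every small $\delta$ it has the solution $q=0$, with Jacobian determinant $g_x(0)\neq0$. By the Implicit Function Theorem, \eqref{eq:three} has a unique small solution $q=q(h,\delta)$ for small $(h,\delta)$, and this solution is smooth. By uniqueness, it is even in $h$ and vanishes at $h=0$. In particular $q=\er(h^2)$.

Substituting this solution, define
\[
\Phi(h,\delta)=m-\av b+b(0).
\]
Then \eqref{eq:fourth} becomes
\begin{equation}\label{eq:scalar}
\Phi(h,\delta)=\frac{\beta-\alpha c}{\alpha}.
\end{equation}
The function $\Phi$ is smooth, is even in $h$, and vanishes at $h=0$. Setting $L(\delta)=2\,\partial_h^2\Phi(0,\delta)$, we get
\begin{equation}\label{eq:Phi}
\Phi(h,\delta)=\tfrac14L(\delta)h^2+\er(h^4).
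\end{equation}

\subsubsection{Step 3: The index}

\begin{lemma}\label{lem:index}
$L(0)=L_0$.
\end{lemma}

\begin{proof}
Let $\delta=0$, so that $b(0)=g(0)=0$. All partial derivatives below are taken at the origin, and $|s|\le h$. Since $y'=b$ and $z'=g$ are $\er(h)$ along the arc and $q=\er(h^2)$, both $y(s)$ and $z(s)$ are $\er(h^2)$. Hence $y'=b_xs+\er(h^2)$ and $z'=g_xs+\er(h^2)$. Integrating, with the constants fixed by \eqref{eq:three}, we obtain
\[
y(s)=\frac{h^2}3+\frac{b_x}2(s^2-h^2)+\er(h^3),\qquad z(s)=\frac{g_x}2(s^2-h^2)+\er(h^3).
\]
If $u(0)=0$, then $u=u_x(m+s)+\frac12u_{xx}s^2+u_y\,y(s)+u_z\,z(s)+\er(h^3)$ along the arc. The means of $s$ and $s^2$ are $0$ and $h^2/3$, so
\[
\av u=u_xm+\frac{h^2}3\,Du+\er(h^3),\qquad\text{where}\quad Du=\tfrac12u_{xx}+(1-b_x)u_y-g_xu_z .
\]
Taking $u=g$ and using $\av g=0$ gives $m=-h^2Dg/(3g_x)+\er(h^3)$. Taking $u=b$ then gives
\[
\Phi=(1-b_x)m-\frac{h^2}3Db+\er(h^3)=-\frac{h^2}{3}\Big(Db+\frac{1-b_x}{g_x}\,Dg\Big)+\er(h^3).
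\]
For $b=Y_2/Y_1$ we have
\[
(b_x,b_y,b_z)=\frac{(\beta_{100},\beta_{010},\beta_{001})}{\alpha},\qquad \frac{b_{xx}}2=\frac{\alpha\beta_{200}-\alpha_{100}\beta_{100}}{\alpha^2},
\]
and the same formulas hold for $g=Y_3/Y_1$ with $\gamma_{ijl}$ in place of $\beta_{ijl}$. Thus $Db=R_1/\alpha^2$, $Dg=R_2/\alpha^2$ and $(1-b_x)/g_x=(\alpha-\beta_{100})/\gamma$. Comparing with \eqref{eq:L0} and \eqref{eq:Phi} proves the lemma.
\end{proof}

\subsubsection{Final Step: Counting the orbits}

Since $L_0\neq0$, we have $\partial_h\Phi/L=h/2+\er(h^3)$. Also $h/3-m(h,\delta)=h/3+\er(h^2)$. So there is $h_0>0$ such that, for all small $\delta$:
\begin{itemize}
\item $\Phi/L$ is strictly increasing on $[0,h_0]$;
\item $h\mapsto h/3-m(h,\delta)$ has positive derivative on $[-h_0,h_0]$, and hence a smooth inverse $H(w,\delta)=3w+\er(w^2)$.
\end{itemize}
The inequality $h\le3(m+c)$ of Lemma \ref{lem:upper} is thus equivalent to $h\le H(c,\delta)$, and equality holds in one exactly when it holds in the other. Define
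\[
\beta^*(\delta,w)=\alpha w+\alpha\,\Phi\big(H(w,\delta),\delta\big).
\]
The expansion \eqref{eq:bstar} follows from \eqref{eq:Phi}.

Fix a cube $U$ centered at the origin, so small that $q\in U$ and $m\pm h$ being abscissas of points of $U$ force $|h|<h_0$ and put $(q,h)$ in the uniqueness domain of Step 2. If $\gamma<0$, then $Y_1<0$, so $x$ decreases along both fields and $U$ contains no closed orbit. Assume from now on that $\gamma>0$. Then $W$ is a positive multiple of $Y$.

By Steps 1 and 2, a one-loop orbit in $U$ is determined by its half-width $h$, which satisfies
\begin{equation}\label{eq:final}
\frac{\Phi(h,\delta)}{L}=\frac{\beta-\alpha c}{L\alpha},\qquad 0<h\le H(c,\delta).
\end{equation}
Conversely, a solution of \eqref{eq:final} gives an arc of $X$ from $p_+$ to $p_-$ in $\{z\geq0\}$, and an arc of $Y$ from $p_-$ to $p_+$. Both are within $\er(c)$ of the origin, so they lie in $U$ for small $\delta$. On the second arc $z''=Wg>0$ and $z(\pm h)=0$. Hence $z<0$ between its endpoints, and
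\begin{equation}\label{eq:signs}
Yf(p_-)<0<Yf(p_+).
\end{equation}
The one-loop orbits in $U$ are therefore in bijection with the solutions of \eqref{eq:final}.

The interval $(0,H(c,\delta)]$ is nonempty exactly when $c>0$. In that case $\Phi/L$ maps it bijectively and increasingly onto
\[
\Big(0,\ \frac{\beta^*(\delta,c)-\alpha c}{L\alpha}\Big].
\]
So \eqref{eq:final} has a solution if and only if i)--iii) hold, and the solution is unique.

If ii) is strict, then $h<H(c,\delta)$. By Lemma \ref{lem:upper} and \eqref{eq:signs}, both points $p_\pm$ lie in $\Sigma^c$. They are isolated fixed points of the first return map, by uniqueness. The orbit is a CLC.

If $\beta=\beta^*(\delta,c)$, then $h=H(c,\delta)$. Now $p_+\in\Sigma^c$ and $p_-$ is a visible fold-regular point. It remains to exhibit a return map. Since $Xy=X^2f>0$ at $p_-$, the flow of $X$ carries a neighborhood of $p_+$ in $\Sigma$ diffeomorphically onto a neighborhood of $p_-$ in the plane $\{y=0\}$, where $z$ has a local minimum along each orbit. The preimage of $\{z\le0\}$ is a half-disc with $p_+$ on its boundary. Orbits from this half-disc reach $\Sigma$ near $p_-$ and, by \eqref{eq:signs}, return along $Y$ to $\Sigma$ near $p_+$. This return map is injective, hence nonconstant. The orbit is a fold-regular polycycle, and Theorem \ref{thm:main} is proved. \qed

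\subsection{Proof of Proposition \ref{prop:hyp}}

Identify $\Sigma$ with $\R^2$. On the CLC we have $0<h<3r$, and $r\to0$ as $\delta\to0$. The symbol $o(1)$ refers to this limit.

The half-return map of $Y$ is $T(v)=\varphi_{\tau(v)}(v)$, where $\tau$ solves $\int_0^1g(\varphi_{\theta\tau}(v))\,d\theta=0$. By the Implicit Function Theorem, $\tau$ is smooth in $(v,\delta)$, with $\tau(0)=0$ and $d\tau(0)=-2\,dg(0)/Wg(0)$. So the derivative of $T$ at the origin is the reflection $I-2\,W(0)\,dg(0)/Wg(0)$. Since $p_-=\er(h)$, the derivative $M$ of $T$ at $p_-$ satisfies
\[
\det M=-1+\er(h),\qquad M=\begin{pmatrix}-1&*\\0&1\end{pmatrix}+o(1).
\]
By \eqref{eq:ppm}, the matrices $N_\pm=\partial p_\pm/\partial(m,h)$ have determinants $\det N_+=r-h/3$ and $\det N_-=-(r+h/3)$. The first return map is $p_+\mapsto T(p_-)$, so its multipliers are the roots of
\[
\chi(\lambda)=\det(\lambda N_+-MN_-)=a_2\lambda^2+a_1\lambda+a_0 .
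\]
Here $a_2=r-h/3>0$ and $a_0=(r+h/3)(1+\er(h))$. Hence $a_0-a_2=(2/3+o(1))h>0$.

To find $\chi(1)$, keep $Y$ fixed, regard $c$ as a free variable, and put $G(m,h,c)=p_+-T(p_-)$. System \eqref{eq:three} does not involve $c$, so $G(m(h),h,b(0)-\Phi(h))\equiv0$. Differentiating gives $G_h=\Phi'G_c-m'G_m$. From \eqref{eq:ppm} we get $G_m=(2,0)+o(1)$ and $G_c=h\,((*,2)+o(1))$. Therefore
\[
\chi(1)=\det(G_m,G_h)=\Phi'\det(G_m,G_c)=(2L_0+o(1))h^2,
\]
and
\[
\chi(-1)=2(a_0+a_2)-\chi(1)=4r+\er(r^2)>0 .
\]
If $L_0<0$, one root lies in $(-1,1)$ and the other in $(1,\infty)$. If $L_0>0$, then $\chi(\pm1)>0$, so the roots are either nonreal or in the same component of $\R\setminus\{\pm1\}$. Their product is $a_0/a_2>1$, so both have modulus greater than $1$. \qed

\end{document}
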